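\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}
\usepackage{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\II}{\mathrm{I\!I}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\diag}{diag}

\title{Resonance and entire minimal graphs swept out by planes}
\author{Claude}
\date{Autonomous unpublished manuscript}

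\begin{document}

\begin{abstract}
A minimal graph given by the evolving-plane ansatz is determined, up to congruence, by the speeds $\lambda_1,\ldots,\lambda_r$ at which its planes rotate. Entire graphs were known when each speed has even multiplicity. We prove that if at most four speeds have odd multiplicity, then an entire graph exists if and only if $\pm\lambda_1\pm\cdots\pm\lambda_r=0$ for some choice of signs. The statement is false with five in place of four. This classifies the entire graphs of the ansatz in dimension at most $5$ and in codimension at most $4$. It also gives explicit non-cylindrical entire graphs in every dimension $n\geq3$, even or odd, and stable ones in every dimension $n\geq5$.
\end{abstract}
\maketitle

\section{Introduction}

An entire minimal graph of codimension one is flat in dimensions up to seven, and non-flat examples begin in dimension eight \cite{BDG}. In higher codimension, holomorphic maps provide many examples, all of even dimension. Tsai, Tsui, Wan and Wang \cite{TTWW1} found an explicit family in odd dimensions by letting an $(n-1)$-plane turn while it moves along an axis. Most solutions of their ansatz cease to be graphs after a finite time. This paper asks which ones remain graphs forever.

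We first recall the ansatz. For an $(n-1)\times m$ matrix function $Z(t)$, called the slope matrix, put
\[
f(x,t)=Z(t)^\top x\in\R^m,\qquad x\in\R^{n-1}.
\]
By \cite[Theorem 1.5]{TTWW1}, the graph of $f$ is minimal exactly when
\begin{equation}\label{eq:ode}
\ddot Z=2\dot ZZ^\top(I_{n-1}+ZZ^\top)^{-1}\dot Z .
\end{equation}
This says that the planes $\Pi(t)=\{(x,Z(t)^\top x):x\in\R^{n-1}\}$ form a geodesic in the Grassmannian. For $\lambda\in\R^r$ let
\[
V_\lambda(t)=\{(u_1e^{i\lambda_1t},\ldots,u_re^{i\lambda_rt}):u\in\R^r\}\subset\C^r .
\]
After an orthogonal change of coordinates, every geodesic has the form
\begin{equation}\label{eq:normal}
\Pi(t)=V_\lambda(t)\oplus\R^{n-1-r}\oplus0\ \subset\ \C^r\oplus\R^{n-1-r}\oplus\R^{m-r},
\end{equation}
where $r\leq\min(n-1,m)$ and the $\lambda_j>0$ are the nonzero singular values of its velocity \cite{Wong,EAS}. We call $r$ the \emph{rank} and $\lambda$ the \emph{frequency vector} of $Z$. Rank zero gives a plane, so we assume $r\geq1$. If $Z$ is defined on all of $\R$, the graph of $f$ is congruent to $\cH_\lambda\times\R^{n-1-r}$, where
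\[
\cH_\lambda=\{(v,t):t\in\R,\ v\in V_\lambda(t)\}\subset\R^{2r+1}
\]
is the generalized helicoid of \cite{BDJ,Bryant}.

\begin{definition}
A vector $\lambda\in(0,\infty)^r$ is \emph{entire} if it is the frequency vector of a solution of \eqref{eq:ode} defined on all of $\R$.
\end{definition}

By Lemma \ref{lem:chart}, this does not depend on $n$ and $m$ as long as $r\leq\min(n-1,m)$.

Let $\mu_1,\ldots,\mu_\ell$ be the distinct entries of $\lambda$, and let $d_1,\ldots,d_\ell$ be their multiplicities. Put $\Lambda=\diag(\lambda)$. It is shown in \cite[Theorem 1.8]{TTWW1} that $\lambda$ is entire if some matrix $B$ satisfies
\begin{equation}\label{eq:B}
\det\bigl(\cos(\Lambda t)+B^\top\sin(\Lambda t)\bigr)>0\quad\text{for all }t .
\end{equation}
The main theorem there \cite[Theorem 1.9]{TTWW1} is proved by finding such a $B$ when every $d_j$ is even. The rank is then even, so in even dimensions this construction gives only cylinders. In the sequel \cite{TTWW2}, the same authors prove that \eqref{eq:B} is also necessary for $\cH_\lambda$ to be realized as an entire graph, and deduce that $(1,\ldots,1)$ is entire only for even $r$. The remaining problem is to decide from $\lambda$ whether $B$ exists.

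\begin{definition}
The vector $\lambda$ is \emph{resonant} if $\sum_j\epsilon_j\lambda_j=0$ for some $\epsilon\in\{\pm1\}^r$. Equivalently, there is $k\in\Z^\ell$, called a \emph{resonance}, with
\[
\sum_{j=1}^\ell k_j\mu_j=0,\qquad |k_j|\leq d_j,\qquad k_j\equiv d_j\pmod 2 .
\]
\end{definition}

If every $d_j$ is even, then $k=0$ is a resonance. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $\lambda\in(0,\infty)^r$.
\begin{enumerate}
\item If $\lambda$ is entire, then it is resonant.
\item If $\lambda$ has a resonance $k$ with
\begin{equation}\label{eq:kraft}
\sum_{j:\ d_j\text{ odd}}2^{-(d_j-|k_j|)/2}\leq4,
\end{equation}
then it is entire.
\end{enumerate}
In particular, if at most four of the $d_j$ are odd, then $\lambda$ is entire if and only if it is resonant.
\end{theorem}

The first part is elementary. The proof of the second is constructive and gives $Z(t)$ in closed form.

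\begin{corollary}\label{cor:main}\
\begin{enumerate}
\item Let $r\leq4$, which is automatic if $n\leq5$ or $m\leq4$, and let $\lambda_1\leq\cdots\leq\lambda_r$. Then $\lambda$ is entire exactly in the following cases:
\begin{align*}
r=2:&\quad\lambda_2=\lambda_1;\\
r=3:&\quad\lambda_3=\lambda_1+\lambda_2;\\
r=4:&\quad\lambda_4=\lambda_1+\lambda_2+\lambda_3\quad\text{or}\quad\lambda_1+\lambda_4=\lambda_2+\lambda_3 .
\end{align*}
\item For all $n,m$ and every $r$ with $2\leq r\leq\min(n-1,m)$, there are entire solutions of rank $r$ whose frequencies span a $\Q$-vector space of dimension $\lfloor3r/4\rfloor$. When $r=n-1$, their graphs are not cylinders.
\item Given $\mu_1,\ldots,\mu_\ell$, there is $N$ such that, whenever all $d_j\geq N$, the vector $\lambda$ is entire if and only if $\sum_jd_j\mu_j\in2(\Z\mu_1+\cdots+\Z\mu_\ell)$.
\end{enumerate}
\end{corollary}

\begin{example}[$n=4$, $m=3$]
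The map $\C\times\R\times\R\to\C\times\R$ given by
\[
(z,u,t)\longmapsto(w,y)=\bigl(e^{2it}\bar z-\sqrt2\,ue^{it},\ \sqrt2\,\im(e^{-it}z)\bigr)
\]
solves the minimal surface system. Indeed, in the orthonormal coordinates $\alpha=(z-w)/\sqrt2$, $\beta=u+iy$, $\gamma=(z+w)/\sqrt2$, its graph is
\[
\{\alpha=e^{it}\beta,\ \gamma\in e^{it}\R\}.
\]
The isometry $(\alpha,\beta)=(v_1+iv_2,\bar v_1+i\bar v_2)/\sqrt2$ identifies this set with $\cH_{(1/2,1/2,1)}$.
\end{example}

\begin{example}\label{ex:abc}
Let $\lambda=(a,b,a+b)$, $\phi=at$ and $\psi=bt+\alpha$. Then
\[
\det\begin{bmatrix}\cos\phi&\cos\psi&\cos(\phi+\psi)\\ \sin\phi&\sin\psi&\sin(\phi+\psi)\\ \sin\phi&-\sin\psi&0\end{bmatrix}=\sin^2\phi+\sin^2\psi .
\]
For $\alpha$ outside a countable set this never vanishes, so $\lambda$ is entire by Lemma \ref{lem:chart}. If $a/b$ is irrational, every global $3\times3$ solution with these frequencies is unbounded (Remark \ref{rem:unbounded}). The slope matrices constructed in \cite[Section 5]{TTWW1} are all bounded.
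\end{example}

The number four in Theorem \ref{thm:main} cannot be raised to five.

\begin{theorem}\label{thm:five}\
\begin{enumerate}
\item If $\lambda$ is entire and at least five of the $d_j$ equal $1$, then $\mu_1,\ldots,\mu_\ell$ span a $\Q$-vector space of dimension at most $\ell-2$.
\item For each $r\geq5$ there is $N$ such that every entire $\lambda\in(0,\infty)^r$ satisfies two linearly independent integer relations with coefficients in $[-N,N]$.
\end{enumerate}
\end{theorem}

For instance, $(1,\sqrt2,\sqrt3,\sqrt5,1+\sqrt2+\sqrt3+\sqrt5)$ is resonant but not entire. The same holds for $(1,M,M^2,M^3,1+M+M^2+M^3)$ when $M$ is a large integer. For $r\geq5$ the entire vectors lie in finitely many subspaces of codimension two, and the proof of Corollary \ref{cor:main}(2) shows that this codimension is attained for $5\leq r\leq8$. We do not obtain a complete list for $r\geq5$: some vectors with five or more odd multiplicities are covered by neither theorem.

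The stability of these graphs was asked about in \cite{TTWW1}. It is proved in \cite{TTWW2} that $\cH_{(1,\ldots,1)}$ is stable exactly for $r\geq3$, and that for such $r$ it is area-minimizing exactly when $r$ is even. That paper also gives criteria for stability and instability in terms of $\lambda$. Estimates of the same kind, combined with Theorem \ref{thm:main}, determine the dimensions in which $\cH_\lambda$ can be both stable and entire.

\begin{theorem}\label{thm:stable}
If $\lambda$ is entire and $r\leq3$, then $\cH_\lambda$ is unstable. For every $r\geq4$ there is an entire $\lambda\in(0,\infty)^r$, not proportional to an integer vector, such that $\cH_\lambda$ is stable.
\end{theorem}

Finally, the argument of \cite[Section 6]{TTWW1}, which rests on \cite{HL}, makes no use of the parity of $n$. Each new solution $Z$ therefore also gives an entire special Lagrangian graph in $\C^{n+m}$, with potential $x^\top Z(t)u$, $u\in\R^m$.

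\subsection{Plan of the Paper}
\begin{itemize}
\item Section \ref{sec:charts} restates the problem in linear algebra and proves Theorem \ref{thm:main}(1).
\item Section \ref{sec:construction} contains the construction, which proves Theorem \ref{thm:main}(2) and Corollary \ref{cor:main}.
\item Section \ref{sec:five} proves Theorem \ref{thm:five} by studying nonnegative determinants on a torus.
\item Section \ref{sec:stable} proves Theorem \ref{thm:stable}.
\end{itemize}

\section{Charts and the Resonance Condition}\label{sec:charts}

In this section and the next, the entries of a list $\lambda$ may be arbitrary real numbers. We write $(\lambda,\lambda')$ for the concatenation of two lists.

\begin{definition}
A \emph{chart} for $\lambda\in\R^r$ is a real-linear map $A:\C^r\to\R^r$ that is injective on $V_\lambda(t)$ for every $t$.
\end{definition}

Thus a chart is a system of $r$ real linear equations, independent of $t$, with no nonzero solution in any $V_\lambda(t)$. We record three facts.
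\begin{itemize}
\item Permuting the entries of $\lambda$, or changing their signs, does not affect the existence of a chart. For a sign change, conjugate the corresponding coordinate.
\item If $\lambda$ and $\lambda'$ have charts, then their direct sum is a chart for $(\lambda,\lambda')$.
\item If $A$ is a chart for $(\lambda,0)$, then $A(0,1)\neq0$, and $v\mapsto A(v,0)$ modulo $\R A(0,1)$ is a chart for $\lambda$. So zero entries can be deleted.
\end{itemize}

The next lemma is the criterion \eqref{eq:B} of \cite{TTWW1,TTWW2} written without coordinates.

\begin{lemma}\label{lem:chart}
Let $\lambda\in(0,\infty)^r$ and $r\leq\min(n-1,m)$. Equation \eqref{eq:ode} has a global solution with frequency vector $\lambda$ if and only if $\lambda$ has a chart.
\end{lemma}

\begin{proof}
Such a solution amounts to an orthogonal splitting $\R^{n-1}\oplus\R^m$ of the ambient space in \eqref{eq:normal} whose first projection $\pi$ is injective on every $\Pi(t)$. Given a splitting, compose $\pi|_{\C^r}$ with the quotient map by $\pi(\R^{n-1-r})$. This is a chart.

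Conversely, if $A$ is a chart, then $W=\ker A\oplus0\oplus\R^{m-r}$ is an $m$-plane that meets every $\Pi(t)$ trivially. So $W^\perp\oplus W$ is such a splitting.
\end{proof}

Explicitly, if $P(t)$ and $Q(t)$ are the $W^\perp$ and $W$ components of the standard frame of $\Pi(t)$, then $Z^\top=QP^{-1}$.

To a real-linear map $A:\C^r\to\R^r$ we attach the real function
\begin{equation}\label{eq:D}
D(\theta)=\det\bigl(A(e^{i\theta_1}e_1),\ldots,A(e^{i\theta_r}e_r)\bigr)=\sum_{\epsilon\in\{\pm1\}^r}c_\epsilon e^{i\epsilon\cdot\theta}.
\end{equation}
Then $A$ is a chart exactly when $D(t\lambda)$ never vanishes. In that case we may assume $D(t\lambda)>0$.

\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
Let $F(t)=D(t\lambda)>0$. If $\lambda$ is not resonant, then $F$ is a finite exponential sum without constant term, so its mean over $\R$ is zero. Since $0\leq F^2\leq F\sup F$, the mean of $F^2$ is also zero. Parseval's identity gives $F\equiv0$, a contradiction.
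\end{proof}

\section{Proof of Theorem \ref{thm:main}(2) and Corollary \ref{cor:main}}\label{sec:construction}

We assemble a chart from small linear systems, each of which behaves like one rotating line. Building a prescribed determinant with auxiliary unknowns is a familiar idea, as in \cite{Valiant}. The constraint here is that each frequency may be used only as often as its multiplicity allows.

\begin{definition}
For $\lambda\in\R^r$ and $\omega\in\R$, write $\lambda\rhd\omega$ if there are $r-1$ real linear equations on $\C^r$ and a real-linear map $L:\C^r\to\C$, all independent of $t$, with the following property. For every $t$, the map $L$ sends the space of solutions lying in $V_\lambda(t)$ bijectively onto $e^{i\omega t}\R$.
\end{definition}

Clearly $(\mu)\rhd\mu$. The order and the signs of the entries of $\lambda$ are again irrelevant. Replacing $L$ by $\bar L$ changes the sign of $\omega$, and replacing it by $e^{i\alpha}L$ changes the target line to $e^{i(\omega t+\alpha)}\R$. We choose such phases by the following observation.
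\begin{equation}\label{eq:phase}
\begin{gathered}
\text{For any $\omega,\omega'$ there are $\alpha,\alpha'$ such that}\\
\text{$\sin(\omega t+\alpha)$ and $\sin(\omega't+\alpha')$ have no common zero.}
\end{gathered}
\end{equation}
Indeed, for $\alpha=\pi/2$ the first function has at most countably many zeros, and these exclude at most countably many $\alpha'$.

\subsection{Three operations}
The first operation uses the three-dimensional example of \cite{TTWW1} as a rotation of $\C$.

\begin{lemma}\label{lem:rotate}
Let $L:\C^r\to\C$ be real-linear, let $\nu\in\R^p$, and put $\sigma=\sum_j\nu_j$. There are $2p$ real linear equations on $\C^r\times\C^{2p}$ and a real-linear map $\widetilde L:\C^r\times\C^{2p}\to\C$ with the following property. For every $t$ and every $v\in\C^r$, exactly one $w\in V_{(\nu,\nu)}(t)$ makes $(v,w)$ a solution, and then
\[
\widetilde L(v,w)=e^{2i\sigma t}L(v).
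\]
\end{lemma}

\begin{proof}
By iteration it suffices to treat $p=1$. Impose $\bar w_1+i\bar w_2=L(v)$ and put $\widetilde L=w_1+iw_2$. For $w=e^{i\nu t}(y_1,y_2)$ with $y_1,y_2$ real, the equation reads $y_1+iy_2=e^{i\nu t}L(v)$. This determines $w$ and gives $\widetilde L=e^{2i\nu t}L(v)$.
\end{proof}

Taking $\nu=\pm\mu$, or adding the equations but keeping the old map $L$, we get
\begin{equation}\label{eq:pair}
\lambda\rhd\omega\quad\Longrightarrow\quad(\lambda,\mu,\mu)\rhd\omega+2\delta\mu\quad\text{for each }\delta\in\{-1,0,1\}.
\end{equation}

The second operation adds two speeds. Its cost is two more copies of each frequency involved.

\begin{lemma}\label{lem:merge}
Let $\lambda\rhd\omega$ and $\lambda'\rhd\omega'$. Let $\nu$ and $\nu'$ be lists whose entries sum to $\omega$ and $\omega'$ respectively. Then $(\lambda,\lambda',\nu,\nu,\nu',\nu')\rhd\omega+\omega'$.
\end{lemma}

\begin{proof}
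Choose $\phi=\omega t+\alpha$ and $\phi'=\omega't+\alpha'$ as in \eqref{eq:phase}. After adjusting phases, the two given maps take the values $\zeta=xe^{i\phi}$ and $\zeta'=x'e^{i\phi'}$, and $(x,x')\in\R^2$ parametrizes the solutions of the two systems.

Apply Lemma \ref{lem:rotate} to $\zeta$ with the list $\nu'$, and to $\zeta'$ with the list $\nu$. The enlarged system is still parametrized by $(x,x')$. On its solutions, $e^{2i\phi'}\zeta$ and $e^{2i\phi}\zeta'$ are the values of real-linear maps that do not depend on $t$.

Now add the equation $\im\zeta=\im\zeta'$, that is, $x\sin\phi=x'\sin\phi'$. The number of equations is then one less than the length of the whole list. By \eqref{eq:phase}, the solutions are $(x,x')=s(\sin\phi',\sin\phi)$ with $s\in\R$. On them,
\begin{align*}
\frac1{2i}\bigl(e^{2i\phi'}\zeta-\zeta+e^{2i\phi}\zeta'-\zeta'\bigr)
&=(x\sin\phi'+x'\sin\phi)\,e^{i(\phi+\phi')}\\
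&=s\,(\sin^2\phi+\sin^2\phi')\,e^{i(\phi+\phi')}.
\end{align*}
Multiplying by $e^{-i(\alpha+\alpha')}$ gives the required map.
\end{proof}

The third operation joins four systems into a chart and uses no further frequencies.

\begin{lemma}\label{lem:close}
Suppose $\lambda^{(a)}\rhd\omega_a$ for $a=1,\ldots,4$, and $\omega_1+\cdots+\omega_4=0$. Then $(\lambda^{(1)},\ldots,\lambda^{(4)})$ has a chart.
\end{lemma}

\begin{proof}
Change the signs of $\omega_3$ and $\omega_4$, so that $\omega_1+\omega_2=\omega_3+\omega_4$. Put $\phi_a=\omega_at+\alpha_a$ with $\alpha_1=0$ and $\alpha_2=\alpha_3+\alpha_4$. Then $\phi_1+\phi_2=\phi_3+\phi_4$. By \eqref{eq:phase}, we can choose $\alpha_3,\alpha_4$ so that $\sin(\phi_3-\phi_1)$ and $\sin(\phi_4-\phi_1)$ have no common zero.

Let $\zeta_a=x_ae^{i\phi_a}$, with $x_a\in\R$, be the values of the four maps. Add the four real equations
\[
\zeta_3=\zeta_1+\zeta_2,\qquad\zeta_4=\zeta_1-\zeta_2 .
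\]
The number of equations now equals the length of the list. For a solution we have $\zeta_3\zeta_4=\zeta_1^2-\zeta_2^2$. Divide by $e^{i(\phi_1+\phi_2)}$ and take imaginary parts to get
\[
(x_1^2+x_2^2)\sin(\phi_1-\phi_2)=0 .
\]

Suppose $(x_1,x_2)\neq0$. Then $\phi_2\equiv\phi_1\pmod\pi$, so $\zeta_3$ and $\zeta_4$ lie on $e^{i\phi_1}\R$, and they are not both zero. Hence one of $\phi_3,\phi_4$ is congruent to $\phi_1$ modulo $\pi$. So is the other, because $\phi_3+\phi_4\equiv2\phi_1$. This contradicts the choice of phases. Therefore all $\zeta_a$ vanish, and the solution is zero.
\end{proof}

\subsection{Assembling the chart}

\begin{proof}[Proof of Theorem \ref{thm:main}(2)]
Let $O=\{j:d_j\text{ odd}\}$. For $j\in O$ put $s_j=(d_j-|k_j|)/2$ and $\nu_j=\sgn(k_j)\mu_j$. Condition \eqref{eq:kraft} is Kraft's inequality \cite{Kraft} for a forest of four binary trees, and we follow its usual proof.

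We maintain a partition of $O$. Each part $E$ carries an integer level $s(E)\geq0$ and a list $\lambda_E$ such that
\[
\lambda_E\rhd\sum_{j\in E}\nu_j,\qquad\sum_E2^{-s(E)}\leq4 .
\]
We start with the singletons, taking $s(\{j\})=s_j$ and $\lambda_{\{j\}}=(\nu_j)$. As long as there are more than four parts, the largest level $s$ is positive, and we do one of two things.
\begin{itemize}
\item If two parts $E,E'$ have level $s$, replace them by $E\cup E'$ at level $s-1$. Obtain its list from Lemma \ref{lem:merge} with $\nu=(\nu_j)_{j\in E}$ and $\nu'=(\nu_j)_{j\in E'}$. The sum $\sum2^{-s(E)}$ does not change.
\item If only one part has level $s$, then the sum is an odd multiple of $2^{-s}$, so it is at most $4-2^{-s}$. Lower the level of this part by one.
\end{itemize}
The total of the levels decreases at each step, so the process ends with at most four parts. Add copies of $(0)\rhd0$ to get exactly four lists. Their speeds sum to $\sum_{j\in O}\nu_j$.

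An index $j\in O$ takes part in at most $s_j$ unions, and each union uses two copies of $\mu_j$. So the number of unused copies of $\mu_j$ is even and at least $d_j-1-2s_j=|k_j|-1$. For $j\notin O$, all $d_j\geq|k_j|$ copies are unused, and $d_j$ is even.

Attach all unused copies, in pairs, to the first list by \eqref{eq:pair}. Take $\delta=\sgn k_j$ for $\lfloor|k_j|/2\rfloor$ of the pairs of $\mu_j$, and $\delta=0$ for the others. The four speeds now sum to $\sum_jk_j\mu_j=0$. By Lemma \ref{lem:close}, the list $\lambda$ followed by some zeros has a chart. Delete the zeros and apply Lemma \ref{lem:chart}.
\end{proof}

Each term of \eqref{eq:kraft} is at most $1$, which gives the last assertion of the theorem.

\begin{proof}[Proof of Corollary \ref{cor:main}]
(1) At most four multiplicities can be odd, and the listed relations describe all resonant vectors with $r\leq4$.

(2) Concatenate blocks of the forms $(a,b,c,a+b+c)$, $(a,b,a+b)$ and $(a,a)$, with all parameters positive and rationally independent. Use as many blocks of length four as possible, with at most one block of each of the other two forms. The $\Q$-span then has dimension $\lfloor3r/4\rfloor$.

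Parametrize $\cH_\lambda$ by $\Phi(u,t)=(e^{i\Lambda t}u,t)$. At $u=0$ we have $\Phi_{u_ju_k}=\Phi_{tt}=0$, while the $\Phi_{u_jt}$ are linearly independent normal vectors. So the second fundamental form has trivial kernel there, and $\cH_\lambda$ is not a cylinder.

(3) The stated condition holds exactly when there is an integer relation $\sum k_j\mu_j=0$ with $k_j\equiv d_j\pmod2$ for all $j$. It is therefore necessary. For each class in $(\Z/2)^\ell$ that contains a relation, fix one such relation $k$. Take $N\geq|k_j|+2\log_2\ell$ for all of these $k$ and all $j$. If all $d_j\geq N$, the relation in the class of $(d_j)$ is a resonance satisfying \eqref{eq:kraft}.
\end{proof}

\section{Nonnegative Determinants and Proof of Theorem \ref{thm:five}}\label{sec:five}

Call a function of $\theta\in\R^s$ \emph{multilinear} if it is real and of the form $\sum_{\epsilon\in\{\pm1\}^s}c_\epsilon e^{i\epsilon\cdot\theta}$. These functions form a finite-dimensional space. Let $\cD_s$ be the closure in this space of the set of all functions
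\begin{equation}\label{eq:detfun}
\det\bigl(v_1(\theta_1),\ldots,v_s(\theta_s),w_1,\ldots,w_e\bigr),\qquad v_j(\theta)=a_j\cos\theta+b_j\sin\theta,
\end{equation}
where $e\geq0$ and $a_j,b_j,w_j\in\R^{s+e}$. The function \eqref{eq:D} lies in $\cD_r$. The class $\cD_s$ is preserved by real scalars, and by permutations, translations and sign changes of the variables. Fixing the value of one variable maps $\cD_s$ into $\cD_{s-1}$.

\subsection{A Pl\"ucker identity}
The following lemma is a trigonometric form of Dodgson's identity. Its polynomial form, the factorization of Rayleigh differences, is used by Al Ahmadieh and Vinzant \cite{AV} to study determinantal representations.

\begin{lemma}\label{lem:plucker}
Let $D\in\cD_s$ with $s\geq3$, and write
\begin{equation}\label{eq:pq}
D=2\re\bigl(p\,e^{i(\theta_1+\theta_2)}+q\,e^{i(\theta_1-\theta_2)}\bigr),
\end{equation}
where $p,q$ depend on $\theta_3,\ldots,\theta_s$. Then $|p|^2-|q|^2=G_1G_2$ for some $G_1,G_2\in\cD_{s-2}$. In particular $|p|=|q|$ somewhere, and $\re(c\,e^{i(\theta_1+\cdots+\theta_s)})\notin\cD_s$ for $c\neq0$.
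\end{lemma}

\begin{proof}
Suppose first that $D$ is of the form \eqref{eq:detfun}. Put $[x,y]=\det(x,y,v_3,\ldots,w_e)$. Evaluating at $\theta_1,\theta_2\in\{0,\pi/2\}$ gives
\begin{align*}
[a_1,a_2]&=2\re(q+p),&[b_1,b_2]&=2\re(q-p),\\
[a_1,b_2]&=2\im(q-p),&[b_1,a_2]&=-2\im(q+p).
\end{align*}
By the Pl\"ucker relation,
\[
4(|q|^2-|p|^2)=[a_1,a_2][b_1,b_2]-[a_1,b_2][b_1,a_2]=[a_1,b_1][a_2,b_2].
\]
Both factors on the right lie in $\cD_{s-2}$.

The factorization passes to limits. A product of nonzero multilinear functions is nonzero, so compactness gives $\|G_1G_2\|_\infty\geq c_0\|G_1\|_\infty\|G_2\|_\infty$ with $c_0>0$. Along a convergent sequence of functions $D$, we may therefore choose the two factors to have equal, bounded norms, and pass to a subsequence.

Finally, $G_1$ changes sign under $\theta_3\mapsto\theta_3+\pi$, so it has a zero. For the function in the last assertion, $q=0$ and $|p|=|c|/2$.
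\end{proof}

\begin{remark}\label{rem:unbounded}
Let $Z$ be a global $3\times3$ solution with $\lambda=(a,b,a+b)$ and $a/b\notin\Q$. Take $A$ to be the orthogonal projection to the base. Then $|D(t\lambda)|=\det(I+ZZ^\top)^{-1/2}$. If $Z$ were bounded, $D$ would have no zero on the torus $\theta_3=\theta_1+\theta_2$, in which the line $t\lambda$ is dense. This would force $|\re(pe^{i\theta_3})|>|q|$ for all $\theta_3$, contrary to Lemma \ref{lem:plucker}.
\end{remark}

\subsection{Five variables}

\begin{proposition}\label{prop:five}
If $D\in\cD_5$ is nonnegative on the hyperplane $\theta_1+\cdots+\theta_5=0$, then $D\equiv0$.
\end{proposition}

\begin{proof}
Write $D$ as in \eqref{eq:pq} and put $\sigma=\theta_3+\theta_4+\theta_5$. On the hyperplane, $\theta_1+\theta_2=-\sigma$ and $\theta_1-\theta_2$ is arbitrary. Hence $\re(pe^{-i\sigma})\geq|q|$. Setting $J=\im(pe^{-i\sigma})$, we obtain
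\begin{equation}\label{eq:J}
J^2\leq|p|^2-|q|^2=G_1G_2 .
\end{equation}

\smallskip
\noindent\emph{Step 1. There is $G\in\cD_3$ with $G_1G_2=G^2$, and a multilinear $K$ with $J=GK$.}

If $G_1G_2\equiv0$, take $G=K=0$. Assume otherwise. Two combinations of $\cos\theta_3$ and $\sin\theta_3$ with nonnegative product are linearly dependent. So $G_2/G_1$ has zero $\theta_3$-derivative wherever $G_1\neq0$, and the same holds for $\theta_4$ and $\theta_5$. By analyticity, $G_2$ is a constant multiple of $G_1$. The constant is positive by \eqref{eq:J}, which gives $G$.

Regard $G$ and $J$ as real polynomials in the pairs $(\xi_j,\eta_j)=(\cos\theta_j,\sin\theta_j)$, homogeneous of degrees $1$ and $2$ in each pair. By \eqref{eq:J} and homogeneity, $J$ vanishes at every real zero of $G$. The irreducible real factors of $G$ involve disjoint sets of pairs, so they are pairwise coprime. Each has the form $\xi_jR+\eta_jR'$ for some $j$, with $R,R'$ polynomials in the other pairs.

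The polynomial $J$ vanishes identically under the substitution $(\xi_j,\eta_j)=(R',-R)$. So the factor divides $J$ over the field of rational functions in the other pairs. By Gauss's lemma it divides $J$ as a polynomial. Thus $G$ divides $J$, and the quotient $K$ has degree one in each pair.

\smallskip
\noindent\emph{Step 2. There are $\gamma\in\C$ and $\kappa\in\R$ such that}
\begin{equation}\label{eq:p}
p=\gamma G+\kappa e^{i\sigma}.
\end{equation}

We claim that $K=\im(\gamma e^{-i\sigma})$ for some $\gamma$. This is clear if $K=0$, so assume $K\neq0$. Then $G\neq0$ as well.

For a nonzero trigonometric polynomial $F$ and distinct $j,k\in\{3,4,5\}$, let $\delta_{jk}(F)$ be the maximum of $\nu_j-\nu_k$ over the Fourier modes $\nu$ of $F$. This quantity is additive on products. The modes of $J$ lie in $\{0,2\}^3\cup\{0,-2\}^3$, so $\delta_{jk}(J)\leq2$. For a nonzero multilinear function, the modes come in opposite pairs. So $\delta_{jk}$ is $0$ if all its modes satisfy $\epsilon_j=\epsilon_k$, and is $2$ otherwise.

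Hence for each of the three pairs $\{j,k\}$, one of $G$ and $K$ has only modes with $\epsilon_j=\epsilon_k$. One of the two functions does so for two different pairs, and its only modes are then $\pm(1,1,1)$. By Lemma \ref{lem:plucker}, this function is not $G$. The claim follows.

Now $J=GK$ says that $(p-\gamma G)e^{-i\sigma}$ is real. Its modes lie in $\{0,-2\}^3$, so it is constant. This proves \eqref{eq:p}.

\smallskip
\noindent\emph{Step 3. Comparison of coefficients.}

Label a sign vector by the set $S$ of its negative entries, and let $c_S$ be the corresponding coefficient of $D$. Complementary subsets of $\{1,\ldots,5\}$ have conjugate coefficients. For $S\subset\{3,4,5\}$, put $S'=\{3,4,5\}\setminus S$. The coefficients of $p$, $q$ and $G$ satisfy
\[
p_S=c_S,\qquad q_S=c_{S\cup\{2\}},\qquad g_{S'}=\overline{g_S}.
\]
By \eqref{eq:p}, we have $c_S=\gamma g_S$ for $S\neq\emptyset$. In particular $|c_{\{3\}}|=|c_{\{4,5\}}|$.

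The hypothesis on $D$ is symmetric in the five variables. So $|c_{\{j\}}|=|c_{\{k,l\}}|$ for all distinct $j,k,l$. It follows that all $c_S$ with $1\leq|S|\leq4$ have the same modulus $\rho$. If $\rho=0$, then $D=2\re(c_\emptyset e^{i(\theta_1+\cdots+\theta_5)})$, and $D\equiv0$ by Lemma \ref{lem:plucker}.

Suppose $\rho>0$. Then $\gamma\neq0$, and all eight coefficients of $G$ have modulus $g=\rho/|\gamma|>0$. Put $c=|c_\emptyset|$. The constant term of the identity $|p|^2-|q|^2=G^2$ gives
\[
c^2-\rho^2=8g^2,
\]
so $c>\rho$. Its coefficient at twice the sign vector labelled by $S$ gives
\[
p_S\overline{p_{S'}}-q_S\overline{q_{S'}}=g_S^2 .
\]
Taking $S=\{3\}$ and $S=\emptyset$, we find
\[
g^2\leq2\rho^2,\qquad g^2\geq\rho(c-\rho).
\]
Thus $(c+\rho)(c-\rho)\geq8\rho(c-\rho)$, so $c\geq7\rho$. But then $g^2\geq6\rho^2$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:five}]
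(1) Say $d_1=\cdots=d_5=1$, and suppose the span has dimension at least $\ell-1$. By Theorem \ref{thm:main}(1) there is a resonance $k$, and $k_1,\ldots,k_5\in\{\pm1\}$. Every integer relation among the $\mu_j$ is then an integer multiple of $k$. By Kronecker's theorem, the line $t(\mu_1,\ldots,\mu_\ell)$ is dense in the subtorus $k\cdot\theta=0$ of $(\R/2\pi\Z)^\ell$.

Take a chart with $D(t\lambda)>0$. Set all angles equal to zero except those of $\mu_1,\ldots,\mu_5$. We obtain a function in $\cD_5$ that is nonnegative on $k_1\theta_1+\cdots+k_5\theta_5=0$ and positive at the origin. After changing the signs of some variables, this contradicts Proposition \ref{prop:five}.

(2) Suppose no such $N$ exists. Then for every $N\geq1$ there is an entire $\lambda^N$ whose integer relations with coefficients in $[-N,N]$ are all proportional. By Theorem \ref{thm:main}(1), they are multiples of a sign vector $\epsilon$ with $\epsilon\cdot\lambda^N=0$. Choose $D_N\in\cD_r$ with $D_N(t\lambda^N)>0$ and $\|D_N\|_\infty=1$. Along a subsequence, $\epsilon$ is fixed and $D_N\to D\in\cD_r$, with $D\not\equiv0$.

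Let $T=\{\epsilon\cdot\theta=0\}\subset(\R/2\pi\Z)^r$, and let $F\geq0$ be a trigonometric polynomial on $(\R/2\pi\Z)^r$. For large $N$, the mean of $(D_NF)(t\lambda^N)$ over $\R$ equals the mean of $D_NF$ over $T$. Indeed, both equal the sum of the Fourier coefficients of $D_NF$ at the integer multiples of $\epsilon$. Hence $\int_TDF\geq0$ for every such $F$, and so $D\geq0$ on $T$.

Fix arbitrary values of $\theta_6,\ldots,\theta_r$. After a translation and sign changes, Proposition \ref{prop:five} shows that $D$ vanishes for all $\theta_1,\ldots,\theta_5$. Thus $D\equiv0$, a contradiction.
\end{proof}

\section{Stable Entire Graphs and Proof of Theorem \ref{thm:stable}}\label{sec:stable}

The two estimates below are of Hardy type. Stability and instability criteria of this kind appear in \cite[Sections 7 and 8]{TTWW2}, and we claim no novelty for the estimates themselves. We prove them in the form we need.

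Order the frequencies increasingly and rescale so that $\lambda_r=1$. Put $h=\sqrt{1+|\Lambda u|^2}$. As computed in \cite[Section 2]{TTWW2}, the metric induced by $\Phi(u,t)=(e^{i\Lambda t}u,t)$ is $|du|^2+h^2dt^2$. The only nonzero components of the second fundamental form are
\[
\II(\partial_{u_j},h^{-1}\partial_t)=h^{-1}\lambda_jY_j,\qquad Y_j=(ie^{i\lambda_jt}e_j,0)^\perp .
\]
Write $Q(V)$ for the second variation of volume along a compactly supported normal field $V$.

\begin{lemma}\label{lem:stable}
If $\lambda_1\geq2-\sqrt2$ and $\sum_j\lambda_j\geq1+2\sqrt2$, then $\cH_\lambda$ is stable.
\end{lemma}

\begin{proof}
The vectors $(ie^{i\lambda_jt}e_j,0)$ are orthonormal, so $|\langle\II,V\rangle|^2\leq2|V|^2/h^2$. By Kato's inequality,
\[
Q(V)\geq\int\Bigl(h\,\bigl|\nabla_u|V|\bigr|^2-\frac{2|V|^2}{h}\Bigr)\,du\,dt .
\]
By the supersolution argument of \cite{FCS}, it suffices to find $w>0$ on $\R^r$ with $-\dv(h\nabla w)\geq2w/h$.

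Take $b=1+\sum_j\lambda_ju_j^2$ and $w=b^{-1/\sqrt2}$. Put $\tau=h^2/b$, so that $\lambda_1\leq\tau\leq1$. Then
\[
-\frac{h\dv(h\nabla w)}{w}=\sqrt2\,\tau\Bigl[\sum_j\lambda_j-(2+\sqrt2)\Bigl(\tau-\frac1b\Bigr)+\frac{\sum_j\lambda_j^3u_j^2}{h^2}\Bigr].
\]
By Cauchy--Schwarz, $h^4\leq b\,(1+\sum_j\lambda_j^3u_j^2)$. So the last term in the bracket is at least $\tau-h^{-2}$, which is at least $\tau-2/b$ because $\tau>1/2$. The right side is therefore at least
\[
\sqrt2\,\tau\bigl(1+2\sqrt2-(1+\sqrt2)\tau\bigr)=2+\sqrt2\,(1-\tau)\bigl((1+\sqrt2)\tau-\sqrt2\bigr).
\]
This is at least $2$ for $2-\sqrt2\leq\tau\leq1$.
\end{proof}

\begin{lemma}\label{lem:unstable}
If $r=2$, or if $r=3$ and $\lambda_1<1$, then $\cH_\lambda$ is unstable.
\end{lemma}

\begin{proof}
Let $Y=Y_r$. Then $|Y|^2=1-u_r^2/h^2$, and $\partial_tY$ is tangent to $\cH_\lambda$. The normal part of the constant vector $(ie_r,0)$ is $(\cos t)Y$, and it is a Jacobi field. So the Jacobi operator $\mathcal L$ satisfies $\mathcal LY=h^{-2}Y$. For compactly supported $\phi(u,t)$, integration by parts gives
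\[
Q(\phi Y)=\int\Bigl(h|\nabla_u\phi|^2+\frac{\phi_t^2-\phi^2}{h}\Bigr)|Y|^2\,du\,dt .
\]
By cutting off slowly in $t$, it is enough to find a compactly supported $\phi(u)$ with
\[
I(\phi)=\int_{\R^r}\Bigl(h|\nabla\phi|^2-\frac{\phi^2}{h}\Bigr)|Y|^2\,du<0 .
\]
Take $\phi_R=|u|^{-(r-1)/2}\psi(R^{-1}\log|u|)$, where $\psi\in C_c^\infty(1,2)$ and $\int\psi^2=1$. In polar coordinates,
\[
\lim_{R\to\infty}\frac{I(\phi_R)}{R}=\int_{S^{r-1}}\Bigl(\frac{(r-1)^2}{4}|\Lambda\omega|-\frac1{|\Lambda\omega|}\Bigr)\Bigl(1-\frac{\omega_r^2}{|\Lambda\omega|^2}\Bigr)d\omega .
\]
We have $|\Lambda\omega|\leq1$, with strict inequality almost everywhere if $\lambda_1<1$. So in both cases the first factor is negative and the second is positive almost everywhere.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stable}]
Let $\lambda$ be entire with $r\leq3$. By Corollary \ref{cor:main}(1), either $r=2$, or $r=3$ and $\lambda_1+\lambda_2=1$. Lemma \ref{lem:unstable} applies in both cases.

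For $r\geq4$, let $\eta>0$ be small and irrational, and take
\[
\lambda=\begin{cases}(1-3\eta,\ 1-2\eta,\ 1-\eta,\ 1,\ldots,1),&r\text{ even},\\[2pt]
(\tfrac23-\eta,\ \tfrac23,\ \tfrac23+\eta,\ 1,\ldots,1),&r\text{ odd},\end{cases}
\]
with $r-3$ entries equal to $1$. These vectors have the resonances $(1,-1,-1,1)$ and $(1,1,1,-2)$ respectively, and at most four odd multiplicities. They are entire by Theorem \ref{thm:main}, and $\cH_\lambda$ is stable by Lemma \ref{lem:stable}.
\end{proof}

\end{document}
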